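# The irreducible components of dynatomic moduli spaces of rational maps with cyclic symmetry

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $M_d(N)$ be the moduli space of degree $d$ rational maps of $\mathbb P^1$ with a point of formal period $N$. Let $M_d(N,\mathfrak C_n)$ be the locus where the map has an automorphism of order $n$. We work over an algebraically closed field $k$ whose characteristic does not divide $n$.

**Previous work.** Manes [Ma] proved the following.

- $M_2(N)$ is irreducible in characteristic $0$ for $N>1$.
- For $p$ prime, $M_d(pN,\mathfrak C_p)$ is reducible for all but finitely many $N$ in characteristic $0$, and for all but finitely many prime $N$ in general.
- $M_2(N,\mathfrak C_2)$ is irreducible when $2^N-1$ is prime.

She conjectured that the last statement holds for odd $N$ in general [Ma, §9]. To my knowledge these remain the best results on the components of $M_d(N,\mathfrak C_n)$.

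The unmarked loci were described by Miasnikov, Stout and Williams [MSW]; they are nonempty exactly when $d\equiv0,\pm1 \pmod n$. In characteristic $0$, irreducibility of $M_d(N)$ follows from that of the dynatomic curves of $z^d+c$ [Bo, LS, Mo]. The reductions of those curves modulo primes are only partly understood [D+].

We determine the exact number of components.

**Theorem A.** *Let $\operatorname{char}k=0$, $d\ge n\ge2$ and $N\ge3$. Put $h=\gcd(n,N)$. The number of irreducible components of $M_d(N,\mathfrak C_n)$ is*

| *Case* | *Number* |
|---|---|
| $n\mid d$ and $(d,n,N)\ne(3,3,3)$ | $h$ |
| $(d,n,N)=(3,3,3)$ | $4$ |
| $n\ge3$ and $d\equiv\pm1\pmod n$ | $\lfloor h/2\rfloor+1$ |
| $n=2$ and $d\ge5$ odd | $2h$ |

*The same holds in positive characteristic if $d\ge n+2$ and $d\neq 2n-1$.*

In particular **Manes's conjecture holds**: for $N\ge 3$, the curve $M_2(N,\mathfrak C_2)$ is irreducible if $N$ is odd and has exactly two components if $N$ is even.

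**Theorem B.** *For $d\ge3$ and $N\ge2$, the space $M_d(N)$ is irreducible in every characteristic.*

In characteristic $0$, Theorem A omits two cases. For $d=n-1$ the moduli space is a finite set. For $(d,n)=(3,2)$ the unmarked locus has two components. We show that exactly $h$ components lie over one of them, and we do not settle the other.

### Twisted cycles

A map commuting with the group $\mu_n$ of rotations has the form $z\chi(z^n)$, and it maps $\{0,\infty\}$ into itself. By [MSW, §2.1], whose elementary argument works over $k$, such maps of degree $d$ form the following irreducible families:

- $R_d^+$, fixing $0$ and $\infty$, when $d\equiv1 \pmod n$;
- $R_d^-$, exchanging them, when $d\equiv-1\pmod n$;
- $R_d^0$, sending both to $0$, and its conjugate by $1/z$, when $d\equiv0\pmod n$.

For $n=1$ we use only $R_d^0$.

Say that $x\in\mathbb G_m$ has *type* $(q,\gamma)$ if $q\geq 1$ is least with $f^q(x)\in\mu_nx$, and $f^q(x)=\gamma x$. This refines Manes's notion of $h$-period. The period of $x$ is then $q\cdot\operatorname{ord}\gamma$. By its multiplier we mean $\lambda=(\gamma^{-1}f^q)'(x)$. For a family $R$, let $X_R(q,\gamma)\subset R\times\mathbb P^1$ be the closure of the set of pairs $(f,x)$ of type $(q,\gamma)$.

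**Theorem C.** *Assume one of the following:*

1. *$d\ge n+2$, with $d\ne2n-1$ if $\operatorname{char}k>0$;*
2. *$\operatorname{char}k=0$, $n\ge2$, and $R=R_n^0$ or $R=R^+_{n+1}$.*

*Then $X_R(q,\gamma)$ is nonempty and irreducible, with two exceptions: $X_R(2,1)$ is empty for $d=n=2$, and $X_R(3,1)$ has two components for $d=n=3$. The multiplier is nonconstant on every component.*

Case 1 is proved by degenerating to maps of degree $d-n$ (§3). Case 2 is proved with the residue theorem (§§4–6). Coding cycles by series expansions at a degenerate parameter goes back to [Bo, Mo]. Lemma 5 is an equivariant form of the transversality argument of Thurston and Epstein; see [Ep, BT].

## 2. Preliminaries

We may enlarge $k$ freely. In §§4–6 we take $k=\mathbb C$, by the Lefschetz principle.

**Lemma 1.** *Let $B\to R$ be an irreducible family whose general member has only simple solutions of $f^q(z)=\gamma z$. Suppose that $\mu_n$ acts transitively on the components of the cover of a dense open subset of $B$ by points of type $(q,\gamma)$. Then $X_R(q,\gamma)$ is irreducible.*

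*Proof.* The hypersurface $f^q(z)=\gamma z$ is finite over $R$, and it is étale above a general member of $B$. Each of its components meets that fibre, and they are disjoint there. An automorphism $\delta^{-1}f^m$ of the cover that fixes an étale point fixes its component pointwise. So the points of the fibre lying on $X_R(q,\gamma)$ are exactly those of type $(q,\gamma)$. Finally, $\mu_n$ preserves each component, because its action extends to the connected group of conjugations by $z\mapsto cz$. ∎

**Lemma 2.** *Let $\psi\in R$ and $f=u\psi$. Let $(x_i)$ be a sequence of simple poles of $\psi$ in $\mathbb P^1\smallsetminus\{0\}$ with $x_{i+q}=\gamma x_i$. There is a unique $f$-orbit $(z_i)$ over $k[[u]]$ with $z_{i+q}=\gamma z_i$ and $z_i(0)=x_i$. Its multiplier has a pole of order $q$ at $u=0$.*

*Proof.* Apply Hensel's lemma to the equations $1/\psi(z_i)=u/z_{i+1}$. Differentiating them gives the last claim. ∎

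By uniqueness, $z_{i+m}=\delta z_i$ holds for all $i$ if and only if $x_{i+m}=\delta x_i$ does.

## 3. The case $d\ge n+2$

Call a point of type $(\ell,\theta)$ *good* if its multiplier is neither zero nor a root of unity.

**Lemma 3.** *There is a map $g$ of degree $d-n$, in the family with the same superscript as $R$, with these properties. No cycle in $\{0,\infty\}$ has a root of unity as multiplier. There is a good point of every type $(\ell,\theta)$ with $\ell\ne2$, except for type $(3,1)$ when $(d,n)=(5,3)$.*

*Proof.* If $d\ne2n-1$, take $g=u\psi$ with $\psi$ generic, and use Lemma 2. For $n\ge2$, take poles in one $\mu_n$-orbit. Let their successive ratios be $(\theta,1,\dots,1)$ if $\theta\ne1$ or $\ell=1$, and $(\delta,\delta^{-1},1,\dots,1)$ with $\delta\ne1$ otherwise. For $n=1$, use a word $(x,x',\dots,x')$ in two different poles.

If $d=2n-1$, take $g=z^{1-n}$; here $n\ge3$ and $\operatorname{char}k=0$. The equation $g^\ell(z)=\theta z$ has $m_\ell=|(1-n)^\ell-1|$ solutions in $\mathbb G_m$. At most $\sum_{p\mid\ell}p\,m_{\ell/p}$ of them, summed over primes $p$, have a smaller type. For $\ell\ge3$ this sum is less than $m_\ell$ unless $n=\ell=3$. In that case a smaller type forces $\theta=1$. ∎

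Fix such a $g$. It is separable and has degree at least $2$. Consider the family
$$f(z)=g(z)\Bigl(1+\frac{\varepsilon}{z^n-a}\Bigr),\qquad (a,\varepsilon)\in B=\mathbb G_m\times\mathbb A^1 ,$$
whose general member lies in $R$. Put $z_{i+q}=\gamma z_i$. Define $Y\subset B\times(\mathbb P^1)^q$ by the bihomogeneous forms of the equations
$$\alpha_i\beta_i=\varepsilon\, g(z_i),\qquad \alpha_i=z_i^n-a,\quad \beta_i=z_{i+1}-g(z_i).\tag{1}$$

The fibres over $\varepsilon=0$ are finite. Indeed, if some $\alpha_i=0$, we solve backwards from $z_i$; otherwise $g^q(z_0)=\gamma z_0$. So after shrinking $B$ around the line $\varepsilon=0$, every component $A$ of $Y$ is a surface that is finite and surjective over $B$.

### Branches

A *branch* of $A$ is an irreducible component $C$ of $A\cap\{\varepsilon=0\}$. It is finite and surjective over the $a$-line $\mathbb G_m$. An index $i\in\mathbb Z/q$ is a *visit* of $C$ if $\alpha_i\equiv0$ on $C$. At every other index, $\beta_i\equiv0$.

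Consecutive visits $i$ and $i+\ell$ bound a *segment* of length $\ell$. Its *twist* is the constant $\theta=z_{i+\ell}/z_i\in\mu_n$. At a visit, $\beta_i\not\equiv0$, since $g^\ell(z)=\theta z$ has finitely many solutions. By finiteness, $z_{i+1}$ takes on $C$ every value in $g^{-(\ell-1)}(\mathbb G_m)$.

The map $Y\to B$ is étale at a general point of any branch with a visit: there the linearized equations give $dz_i=0$ at visits and $dz_{i+1}=g'(z_i)dz_i$ elsewhere. The multiplier of $f$ has a pole along such a branch, since $f'(z_i)$ has the order of $1/\varepsilon$ at each visit.

A branch with no visit is a constant cycle of $g$. The map $Y\to B$ is generically étale along it if its multiplier is not $1$. As in Lemma 1, we obtain:

> **Rigidity.** A generically étale branch lies on only one component $A$. A relation $z_{i+m}=\delta z_i$ that holds for all $i$ on the branch holds on $A$.

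At a point with $\varepsilon=0$, call the index $i$ *double* if $\alpha_i=\beta_i=0$ and $z_{i+1}\in\mathbb G_m$. Near such a point, (1) reads $\alpha_i\beta_i=\varepsilon\cdot\text{unit}$. Krull's principal ideal theorem, applied on $A$ to $\alpha_i$ and to $\beta_i$, gives our main tool.

> **Exchange.** If $i$ is double at $p\in A$, then $A$ has a branch through $p$ on which $i$ is a visit, and one on which it is not.

*Every component $A$, other than the constant solutions in $\{0,\infty\}$, has a branch with a visit.* Indeed, by étaleness a branch of $A$ with no visit is a cycle of $g$ in $\mathbb G_m$. Exchange at $a=z_j^n$ then creates a visit at $j$. Thus $Y$ is generically étale over $B$, and the multiplier is nonconstant on these components.

From now on, $A$ is a component whose general point has type $(q,\gamma)$.

**Lemma 4.** *If $q\ge3$, then $A$ has a branch with exactly one visit.*

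*Proof.* Let $\ell$ be the greatest length of a segment on any branch of $A$. We must show that $\ell=q$.

**Step 1: $\ell\ge3$.** Suppose $\ell\le2$, and let $C$ be a branch with a visit. We exclude three cases in turn.

(a) *Both lengths occur.* Then there is a non-visit $j$ followed by visits $j+1$ and $j+2$, with $z_{j+2}=\delta z_{j+1}$. Take a good point $x$ of type $(1,\delta)$. Its only preimage in $\mu_nx$ is simple, so it has a preimage outside $\mu_nx$. Choose a point of $C$ where $z_j$ is that preimage. There $j+1$ is double and $\alpha_j\ne0$.

Exchange gives a branch on which neither $j$ nor $j+1$ is a visit. This branch has some visit, because $z_j$ is not periodic under $g$. So it has a segment of length at least $3$, a contradiction.

(b) *All lengths are $1$.* By rigidity, the word of twists $(\delta_i)$ has exact period $q\ge3$. So some letter $\delta=\delta_j$ does not occupy every second position. Choose a point of $C$ where $z_j$ has type $(1,\delta)$. The double indices there are those with $\delta_i=\delta$. Exchange gives a branch whose non-visits include $j$ and lie among those indices. On that branch both lengths occur, which (a) excludes.

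(c) *All lengths are $2$*, say with visits at the even indices. Choose $p\in C$ where $z_1$ is a good fixed point $x$. Exchange gives a branch through $p$ with a visit at $1$. By (a) and (b), its visits are the odd indices. So every index is double at $p$, and every $z_i$ equals $x$ there.

Near $p$ on $C$, the even coordinates all equal the $n$-th root of $a$ near $x$. The odd coordinates all equal its local preimage under $g$. Hence $z_{i+2}=z_i$ on $C$, contradicting rigidity.

**Step 2: lengthening a segment.** Suppose $3\le\ell<q$. Let $C$ have a segment from $0$ to $\ell$ with twist $\theta$, and suppose $g$ has a good point $x$ of type $(\ell,\theta)$. Choose $p\in C$ with $z_1=g(x)$. Then $z_0=x$, and the index $0$ is double.

At each non-visit $i$ of $C$ we have $g^m(z_i)\in\mu_nx$ for some $0<m<\ell$. Hence $z_i\notin\mu_nx$, that is, $\alpha_i(p)\ne0$. Exchange therefore gives a branch that keeps all the non-visits of $C$ and gains the non-visit $0$. If this branch has no visit, it is the cycle of $x$, contradicting rigidity. Otherwise it has a segment longer than $\ell$, again a contradiction.

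**Step 3: the exception in Lemma 3.** It remains to exclude the case $n=3$, $g=z^{-2}$, $(\ell,\theta)=(3,1)$, $q>3$.

For each $\delta\in\mu_3$, choose $p_\delta\in C$ where $z_1$ has type $(1,\delta)$. The indices $0,1,2$ are double there. Suppose all indices were double at all three points. Then each segment, of length $\ell'$ say, would have twist $\delta^{\ell'}$ for every $\delta$, so $\ell'=3$. The local argument in (c) would give $z_{i+3}=z_i$ on $C$, contradicting rigidity.

So, after renumbering, at some $p=p_\delta$ the indices $1,2,3$ are double, while $\alpha_4=0\ne\beta_4$. Work analytically near $p$. Write $a=r^3$ and $z_i=\delta^i(r+x_i)$ for $1\le i\le4$, with $x_i(p)=0$. The function $b=\delta^{-1}g(r)-r$ is a local coordinate on the $a$-line.

The ideal $I=(b,x_1,x_2,x_3)$ on $A$ has an isolated zero at $p$, and $\varepsilon,x_4\in I^2$. Equation (1) gives $3r\,x_i(x_{i+1}+2x_i-b)\equiv\varepsilon \pmod{I^3}$ for $i=1,2,3$. So the exceptional locus of the blow-up of $I$ is a curve contained in
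$$E:\quad x_1(x_2+2x_1-b)=x_2(x_3+2x_2-b)=x_3(2x_3-b)\quad\text{in }\mathbb P^3 .$$

The curve $E$ is irreducible. Indeed, off the finite set where the common value is zero, we may take $x_3=1$ and $x_2=y\ne1$. Then $b=(2y^2+y-2)/(y-1)$ and
$$2(y-1)x_1^2-(y^2+2y-2)x_1+y(2y-1)=0 .$$
The discriminant $y^4-12y^3+24y^2-16y+4$ is not a square.

Hence the exceptional locus is all of $E$, and it contains $[b:x_1:x_2:x_3]=[8:3:2:4]$. The function $\beta_3/b$ vanishes at this point but not identically on $E$. So it vanishes on a non-exceptional curve through the point. That curve gives a branch of $A$ with $x_1x_2x_3\not\equiv0$ and with a visit at $4$. It has a segment of length at least $4$, a contradiction. ∎

### Proof of Theorem C in case 1

For each $j$ there is exactly one branch $C_j$ in $Y$ whose only visit is $j$; it is parametrized by $z_{j+1}$. It lies on a unique component, which has type $(q,\gamma)$. By Lemma 1, it suffices to show that every $A$ contains some $C_j$ and that some $A$ contains them all. For $q=1$ this is clear.

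Let $q\ge3$. Lemma 4 gives the first assertion. If $g$ has a good point $x$ of type $(q,\gamma)$, the exchange in Step 2 leads from a one-visit branch to the constant cycle of $x$. Exchange at $a=z_j^n$ then gives each $C_j$.

If $g$ has no such point, then $n=q=3$ and $\gamma=1$. Take a branch with three visits and three distinct twists. The exchange in (b) removes any one chosen visit and no other. The exchange in (a) then removes the next visit. So its component contains all three $C_j$.

Let $q=2$. A two-visit branch of $A$ has distinct twists, so the exchange in (b) leads from it to both $C_0$ and $C_1$. From $C_0$, the exchange in (c) leads to a branch with a visit at $1$, which is either $C_1$ or a two-visit branch. The same holds with $0$ and $1$ interchanged. So every $A$ contains both. ∎

## 4. Tools for the residue argument

**Lemma 5.** *Let $x$ have type $(m,\delta)$ for $f\in R$. Put $F=\delta^{-1}f^m$, and suppose $\mu=F'(x)$ is a root of unity. If $\mu=1$, some tangent vector to $R$ changes the value $F(x)$ to first order. If $\mu\ne1$, some tangent vector changes the multiplier of this fixed point of $F$ to first order.*

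*Proof.* Let $D$ be the ramification divisor of $f$. Through $\eta=\dot f/f'$, tangent vectors to $R$ are the $\mu_n$-invariant vector fields with poles bounded by $D$. We have $\dot F/F'=\sum_{i<m}(f^i)^*\eta$.

Take a coordinate $z$ centred at $x$, chosen so that $F=\mu z+O(z^3)$ if $\mu\ne1$. Put $\Theta=dz^2/z$ if $\mu=1$, and $\Theta=dz^2/z^2$ otherwise. The variation in question is a nonzero multiple of $\operatorname{Res}_x(\Theta\dot F/F')$.

The polar part $\Theta$ is $F$-invariant. So it extends to a system of polar parts, invariant under $f$ and $\mu_n$, on the set $S=\bigcup_i\mu_nf^i(x)$.

Suppose the lemma fails. Then $\sum_S\operatorname{Res}(\Theta\eta)=0$ for invariant $\eta$. By averaging, the same holds for all $\eta$ with poles bounded by $D$. By Serre duality, there is a quadratic differential $Q$ with polar parts $\Theta$, holomorphic off $S$, and vanishing on $D$. The vanishing on $D$ ensures that $f_*Q$ acquires no new poles at critical values. So $f_*Q-Q$ is holomorphic on $\mathbb P^1$, hence zero.

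Let $V_r$ be the complement of discs about $S$ with radii proportional to $r$. Since $|\mu|=1$, we may choose them so that $f$ permutes the discs up to a relative error $O(r)$. As $Q$ has at most double poles,
$$\int_{V_r}f_*|Q|=\int_{f^{-1}V_r}|Q|\le\int_{V_r}|Q|+O(r)=\int_{V_r}|f_*Q|+O(r).$$
Letting $r\to0$ gives $f_*|Q|=|f_*Q|$. So the meromorphic function $Q/f^*Q$ is real and nonnegative, hence constant. Pushing forward shows that $f^*Q=d\cdot Q$. This is impossible, because the polar parts of $Q$ along $S$ are invariant. ∎

We will use the two families
$$f=\frac{uw}{1+w^n}\qquad\text{and}\qquad f=\frac{uw(1+\tau w^n)}{1+w^n},\qquad u\in\mathbb C^*,\tag{2}$$
with $\tau$ fixed and general. Fix $q\ge2$. Let $X\subset\mathbb C^*\times\mathbb P^1$ be the closure of the set of $(u,w)$ of type $(q,\gamma)$. Call the points added in the closure *degenerate*. Put $w_i=f^i(w)$ and $v_i=w_i^n$. At a degenerate point, the period of $(v_i)$ is a proper divisor of $q$.

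**Lemma 6.** *The curve $X$ is smooth. The form $du/(1-\lambda)$ is regular on $X$, except for at most simple poles at degenerate points.*

*Proof.* First, Lemma 5 holds with the tangent vector $\partial_u$. For the first family, $\partial_u$ and conjugation by scalings span the tangent space to $R$. For the second, $\partial_u$, $\partial_\tau$ and scalings span it, and we apply Sard's theorem to the coordinate $\tau$.

Let $\Phi=\gamma^{-1}f^q(w)-w$, so that $\partial_w\Phi=\lambda-1$. At a nondegenerate point, the curve $\Phi=0$ is smooth, so $du/\partial_w\Phi$ is regular.

At a degenerate point of type $(m,\delta)$, the curve $\Phi=0$ is singular. So $\mu^{q/m}=1$. Also $\mu\ne1$, since otherwise $\partial_u\Phi=(q/m)\partial_uF\neq0$. The point therefore moves in a holomorphic section, along which $\lambda-1$ has a simple zero by Lemma 5. The same is true for the fixed points $0$ and $\infty$, whose multipliers under $f$ are $u$ and, in the second family, $1/(\tau u)$.

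In local coordinates $(u,z)$ in which this section is $z=0$, we get $\Phi=z\Psi$ with $\partial_u\Psi\ne0$. So $X=\{\Psi=0\}$ is smooth, and $du/(1-\lambda)=dz/(z\,\partial_u\Psi)$. ∎

This local description has a converse that we need.

> $(\ast)$ A point of type $(1,\delta)$, with $\delta^q=\gamma$ and with multiplier a primitive $q$-th root of unity, lies on $X$. So does the point $w=0$, if $u^q=\gamma$ and $u$ has order $q$ modulo $\mu_n$. The $\mu_n$-orbit of the component through such a point is $f$-invariant.

Indeed, the only curve of smaller type through the point is the section $z=0$, so $\{\Psi=0\}\subset X$. The last sentence holds because $X$ is smooth and the point is fixed by $\delta^{-1}f$ or by $f$.

Let $\zeta=e^{2\pi i/q}$ and $\hat c(j)=\sum_i\zeta^{ij}c_i$. Let $r(q)$ be the number of primes dividing $q$.

**Lemma 7.** *Let $(c_i)_{i\in\mathbb Z/q}$ be a sequence of exact period $q$ of rational functions on an irreducible curve. Let $J$ be a smallest subset of $\Sigma=\{j\neq 0:\hat c(j)\not\equiv0\}$ that generates $\mathbb Z/q$. Put $t=|J|$ and $H=\prod_{j\in J}\hat c(j)$.*

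1. *We have $t\le r(q)$, and $H$ vanishes wherever the values $c_i$ are finite and have a smaller period.*
2. *At any place, suppose $M=\max|c_i|$ is attained exactly $m$ times. Then $m\ge t$. If $m=t\ge2$, then $|H|<M^t$.*

*Proof.* A sequence has exact period $q$ if and only if its Fourier support generates $\mathbb Z/q$. This gives the existence of $J$ and part 1.

For part 2 we may assume $m<q$. Let $c^0\in\mathbb C^q$ be the vector of leading coefficients; it has $m$ nonzero entries. By the Vandermonde determinant, $\widehat{c^0}(j)\ne0$ for some $1\le j\le m$, and then $j\in\Sigma$. For each prime dividing $\gcd(j,q)$, add an element of $\Sigma$ not divisible by it. This gives a generating set, so $t\le1+\log_2m\le m$.

If $m=t\ge2$, it follows that $m=t=2$. Then $\pm1\notin\Sigma$, so $\widehat{c^0}(\pm1)=0$. This forces $c^0$ to have two equal entries at distance $q/2$. So $c^0$ has a smaller period, and the leading term of $H$ vanishes. ∎

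## 5. The case $d=n$

Take the first family in (2). Put $s_i=1/(1+v_i)$ and $\rho_i=w_{i+1}/w_i=us_i$. These functions and the $w_i$ are regular on $X$. We have
$$\prod_i\rho_i=\gamma,\qquad v_i=\frac u{\rho_i}-1,\qquad v_{i+1}=\rho_i^nv_i,\qquad\lambda=\prod_i(ns_i+1-n).\tag{3}$$
The values of $u$ and $(\rho_i)$ determine a point modulo $\mu_n$. By Lemmas 1 and 2, it suffices to study $X/\mu_n$.

### Small cases

For $q=1$ the curve is $1+v_0=u/\gamma$, which is irreducible.

For $q=2$, (3) gives $u(\rho_0^{n-1}-\rho_0/\gamma)=\rho_0^n-1$. Components with constant $\rho_0$ have smaller type. What remains is a graph over the $\rho_0$-line, unless $(n,\gamma)=(2,1)$, when nothing remains.

For $(n,q,\gamma)=(3,3,1)$, (3) gives $u(\rho_i-\rho_{i+2})=\rho_i^2-\rho_{i+1}\rho_{i+2}$. Summing over $i$ gives $\hat\rho(1)\hat\rho(2)=0$. So there are exactly two components, both $f$-invariant:
$$\rho_i=\alpha+\beta\zeta^{\pm i},\qquad \alpha^3+\beta^3=1,\qquad u=3\alpha/(1-\zeta^{\pm2}).$$
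They remain distinct over $R$, since the $\rho_i$ are invariant under scaling.

From now on assume $q\ge3$ and $(n,q,\gamma)\ne(3,3,1)$.

### The places over $u=0$ and $u=\infty$

By Lemma 2, the places of $X$ over $u=0$ are unramified. They are labelled by words $x=(x_i)$ with $x_i^n=-1$. The ratios $y_i=x_{i+1}/x_i$ are the values of the $\rho_i$ there. Modulo $\mu_n$, these places correspond to the words of exact period $q$ in
$$W=\{y\in\mu_n^q:\ \textstyle\prod y_i=\gamma\}.$$
At each of them, $u^q\lambda$ takes the value $n^q\gamma$.

At a place over $u=\infty$, normalize the absolute value by $\log|u|=1$. Put
$$\sigma_i=\log|w_i|,\qquad T=\{i:\sigma_i>0\},\qquad \Lambda=\prod_i\max(1,|w_i|).$$
By (3), $\Lambda^n\ge|u|^q$; in particular $T\ne\emptyset$. We have
$$\sigma_{i+1}=\begin{cases}\sigma_i+1&\text{if }\sigma_i<0,\\ 1-(n-1)\sigma_i&\text{if }\sigma_i>0,\\ 1+\log|s_i|\ \ge1&\text{if }\sigma_i=0.\end{cases}\tag{4}$$
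Call $i$ a *pole index* if $|s_i|>1$. Then $\sigma_i=0$ and $|w_{i+1}|=|\rho_i|>|u|$. By (4), successive pole indices differ by more than $n$.

**Lemma 8.** *At each place over $\infty$ we have $|u^q(1-\lambda)|\ge\Lambda^n$. If $n=2$, some $\sigma_i$ is zero.*

*Proof.* Suppose $n=2$ and no $\sigma_i$ is zero. By (4) and periodicity, all $\sigma_i$ lie in $(0,1)$. Put $z_i=1/v_i$ and $\Delta_i=z_{i+1}-z_i\ne0$. Since $z_iz_{i+1}=u^{-2}(1+z_i)^2$, we get
$$z_{i+2}/z_i=1+2\Delta_i(1+o(1)).$$
This also gives $\Delta_{i+1}=-\Delta_i(1+o(1))$. Multiplying over $i=0,2,\dots,2q-2$ gives $1=1+2q\Delta_0(1+o(1))$, which is false. This proves the second claim.

The first claim is equivalent to $|1-\lambda|\ge\prod\max(1,|s_i|)$. In this proof a bar denotes reduction at the place. If $\sigma_i=0$ and $\bar v_i\ne-1$, the next index with $\sigma=0$ is $i+n$, and
$$\bar v_{i+n}=K(\bar v_i),\qquad K(v)=\bigl((1+v)^n/v\bigr)^{n-1}.$$
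The critical points of $K$ lie among $0,-1,\infty$ and $1/(n-1)$. The first three land on the fixed point $\infty$. The orbit of the last tends to $\infty$, since $K(v)>v$ for $v>0$.

By periodicity, no $\bar v_i$ equals $1/(n-1)$. So $|\lambda|=\prod\max(1,|s_i|)$ by (3). It remains to show that $\bar\lambda\ne1$ when there is no pole index.

If some $\sigma_i=0$, then $\bar\lambda$ is a power of the multiplier of a finite cycle of $K$. By Fatou's theorem, a cycle whose multiplier is a root of unity attracts a critical orbit. So $\bar\lambda\ne1$. If no $\sigma_i=0$, then $n\ge3$ and $\bar\lambda=(1-n)^{|T|}\ne1$. ∎

Apply the residue theorem to the form $G\,du/(u^{q+1}(1-\lambda))$. Lemmas 6 and 8 give the following.

> **Residue principle.** Let $A$ be a union of components of $X$. Let $G$ be regular on $A$ and over $u=0$, and zero at degenerate points. If $|G|<\Lambda^n$ at every place of $A$ over $\infty$, then the values of $G$ at the places of $A$ over $u=0$ sum to zero.

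### Two applications of the residue principle

**Lemma 9.** *Every component $A$ of $X$ contains a word $y$ with $\hat y(j)\ne0$ for some $j$ prime to $q$.*

*Proof.* Apply Lemma 7 to $(\rho_i)$ on $A$. Let $e\ge0$ be the least order of vanishing of $H$ at a word of $A$, attained at $x$. Put $P=H/u^e$. We must show that $t=1$ and $e=0$.

Let $\Omega$ be a set of indices such that the words of $A$ are determined by their letters $x_i$ with $i\notin\Omega$. The function
$$G=P\prod_{i\notin\Omega}\frac{1+w_i^n}{w_i-x_i}\prod_{i\in\Omega}\frac{1+w_i^n}{u}$$
is nonzero at $x$ and zero at the other words of $A$. By the residue principle, at some place over $\infty$,
$$|P|\ge|u|^{|\Omega|}\prod_{i\notin\Omega}\max(1,|w_i|).\tag{5}$$
Taking $\Omega=\emptyset$, we get $|P|\ge\Lambda$ at some place.

If $t=1$ and $e\ge1$, then $|P|\le\max|s_i|<\Lambda$ at every place, a contradiction.

Suppose $t\ge2$. At a place with a pole index, Lemma 7 gives $|P|<M^m\le\Lambda$, and also $q>mn\ge tn$. At a place without one, $|P|\le|u|^t$, which is less than $\Lambda$ if $q>tn$. So no place of $A$ has a pole index, and $|P|\le|u|^t$ at all of them.

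Since $t\ge2$, we have $\hat\rho(j)\equiv0$ for all $\varphi(q)$ units $j$. By Vandermonde, two words $y$ of $A$ that agree outside $\varphi(q)$ consecutive positions are equal. So we may take for $\Omega$ an interval of $\varphi(q)-1$ indices. Then (5) gives $\varphi(q)-1\le t\le r(q)$. As $r(q)\ge2$, this forces $q=6$.

Let $q=6$. From $\hat y(\pm1)=0$ we get $y_i=c(\alpha_i+(-1)^i\beta)$. Here $(\alpha_i)$ is nonconstant of period $3$, and $|c|=1$ is chosen so that $\beta\ne0$ is purely imaginary. Since $|y_i|=|y_{i+3}|$, each $\alpha_i$ is real. Expanding (3) at $u=0$ gives
$$\rho_i=y_i+\frac un\Bigl(1-\frac{y_i}{y_{i+1}}\Bigr)+O(u^2),\qquad \frac{y_i}{y_{i+1}}=\alpha_i\alpha_{i+1}+\beta^2+(-1)^i\beta(\alpha_i+\alpha_{i+1}).$$
Now $\hat\rho(\pm1)\equiv0$ forces $\alpha_i+\alpha_{i+1}$ to be constant. Then $(\alpha_i)$ is constant, a contradiction. ∎

**Lemma 10.** *Let $A$ be a $\mu_n$-invariant union of components, with indicator function $1_A$ on $W$. For $j$ prime to $q$, the function $1_A(y)\,\hat y(j)$ on $W$ is the restriction of a linear form in $y_0,\dots,y_{q-1}$.*

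*Proof.* The set $W$ is a coset of a finite abelian group. Up to constants, the characters of that group are the monomials $x^a$ with $0\le a_i<n$ and $n\mid\sum a_i$. Call $a$ *exceptional* if $x^a=x_lx_{l+1}^{n-1}$ for some $l$; this monomial is a constant multiple of $1/y_l$.

By Fourier inversion, it suffices to show that $\sum_A\hat y(j)x^a=0$ for non-exceptional $a$. This follows from the residue principle for $G=\hat\rho(j)w^a$, once we prove the following claim.

*If $|\rho_iw^a|\ge\Lambda^n$ for some $i$ at some place over $\infty$, then $a$ is exceptional.*

Put $b_l=n-a_l$ for $l\in T$, and $b_l=-a_l$ otherwise. Then $n\mid\sum b_l$, and
$$D:=\log(\Lambda^n/|w^a|)=\sum_l b_l\sigma_l$$
is a sum of nonnegative terms. The hypothesis gives $D\le\log|\rho_i|\le\max(1,\max_l\sigma_l)$.

Suppose $\max\sigma_l\ge1$. Then $T$ must be a single index $l+1$, with $b_{l+1}=1$, and $a$ must vanish wherever $\sigma<0$. By (4), only the index $l$ can have $\sigma=0$. The congruence gives $a_l=1$, so $a$ is exceptional.

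Now suppose $\max\sigma_l<1$. Then $D\le1$ and no $\sigma_l$ is zero.

If $a_l>0$ for some $l\notin T$, let $l+m$ be the next index in $T$. Then $D\ge\sigma_{l+m}-\sigma_l=m$. Equality with $m=1$ is forced, and it makes $a$ exceptional.

Otherwise $\sum_Tb_l\ge n$. Choose $l\in T$ with $\sigma_l$ least; then $\sigma_l\le1/n$. If $\sigma_l=1/n$, then $\sigma$ is constant by (4), so $\log|\rho_i|=0<D$, which is impossible. Hence $\sigma_l<1/n<\sigma_{l+1}$, and
$$D\ge(n-1)\sigma_l+\sigma_{l+1}=1 .$$
Equality requires that $\sum_Tb=n$, that $b_{l+1}=1$, and that $\sigma$ equals $\sigma_l$ on $T\smallsetminus\{l+1\}$. Each index with the value $\sigma_l$ is followed by one with the value $\sigma_{l+1}$. So $T=\{l,l+1\}$, and again $a$ is exceptional. ∎

### Proof that $X/\mu_n$ is irreducible

Suppose first that $n\ge3$ and $(n,q)\ne(3,3)$. The quadratic monomials in the $y_i$ restrict to distinct characters on $W$, since no nonzero difference of their exponent vectors is constant modulo $n$. So a product of two nonzero linear forms cannot vanish on $W$. But by Lemmas 9 and 10, two components of $X/\mu_n$ would give two nonzero linear forms with disjoint supports on $W$.

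The remaining cases are $n=2$, and $n=q=3$ with $\gamma\ne1$. Let $A$ be the orbit of a component under $f$ and $\mu_n$, and take $j$ from Lemma 9. The function $1_A\hat y(j)$ is linear, and it transforms like $\hat y(j)$ under cyclic shifts. So it is a multiple of $\hat y(j)$, and the multiple is $1$. Thus $A$ contains every word with $\hat y(j)\ne0$.

In particular, $A$ contains $(\gamma,1,\dots,1)$ if $\gamma\ne1$, and $(-1,-1,1,\dots,1)$ if $\gamma=1$. So there is only one such orbit, and it suffices to find a point as in $(\ast)$.

If $\gamma=\delta^q$ with $\delta\in\mu_n$, use the points of type $(1,\delta)$. Their multiplier $n\delta/u+1-n$ equals $\zeta$ for a suitable $u$. Otherwise the prime $n$ divides $q$ and $\gamma\ne1$. Then use $w=0$, with $u$ a primitive $nq$-th root of unity satisfying $u^q=\gamma$. ∎

## 6. The family $R_{n+1}^+$

Take the second family in (2). For $q=1$, the coordinate $w$ determines $u$, so the curve is irreducible. Let $q\ge2$, and put $s_i=1/(1+v_i)$ and $c_i=1/(1+\tau v_i)$. Then
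$$\lambda=\prod_i(1+ns_i-nc_i).$$

By Lemma 2, the places of $X$ over $u=0$ are words whose letters are $\infty$ and the roots of $1+w^n$. There $|\lambda|=\prod\max(1,|s_i|)>1$. Conjugating by $1/w$, we see that the places over $u=\infty$ are words whose letters are $0$ and the roots of $1+\tau w^n$. There $|\lambda|=\prod\max(1,|c_i|)>1$.

Let $A$ be a component of $X$, and apply Lemma 7 to $(c_i)$. Let $e\ge0$ be the least order of $H$ over $u=0$, attained at the word $x$. Consider the form
$$\frac{H}{u^e}\,\prod_{x_i\ne\infty}\frac1{w_i-x_i}\cdot\frac{du}{u(1-\lambda)} .$$
It is regular on $A$ by Lemma 6. Over $u=0$, the product has absolute value at most $|\lambda|$, with equality only at $x$. So the form has exactly one pole over $u=0$, and that pole is simple.

By the residue theorem, it also has a pole over $u=\infty$. The product is bounded there, so
$$M^t\ge|H|\ge|\lambda|\ge M^m .$$
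Lemma 7 forces $t=m=1$, and then only one $c_i$ has a pole. So $A$ contains a word with exactly one nonzero letter. These words form one orbit under $\langle f,\mu_n\rangle$. Hence this group permutes the components of $X$ transitively.

Now let $\tau$ vary in $\mathbb C\smallsetminus\{1\}$. The triples $(u,\tau,w)$ of type $(q,\gamma)$ with $\lambda\ne1$ form a surface that is étale over the $(u,\tau)$-plane. Its irreducible components are therefore disjoint, and $\langle f,\mu_n\rangle$ permutes them transitively.

At $\tau=0$, §5 provides a curve in this surface whose image modulo $\mu_n$ is irreducible and $f$-invariant. So $\mu_n$ alone is transitive on the components.

The only case in which §5 provides no curve is $(n,q,\gamma)=(2,2,1)$. There we use $(\ast)$ at a fixed point with $\tau v^2+2\tau v+1=0$, which has multiplier $-1$.

Lemma 1 now gives irreducibility. In §§5 and 6 the multiplier has poles over $u=0$, so it is nonconstant. This completes the proof of Theorem C. ∎

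## 7. Proofs of Theorems A and B

By Theorem C, a generic $f\in R$ has no cycle in $\mathbb G_m$ whose multiplier is a root of unity. The same is clear for cycles in $\{0,\infty\}$. Formal and exact periods can differ only at such cycles [MS, Prop. 3.2], so they agree for $f$.

The dynatomic hypersurface in $R\times\mathbb P^1$ is finite over $R$, so each of its components dominates $R$. For $N\ge3$ it is therefore the union of the varieties
$$X_R(N/\operatorname{ord}\gamma,\ \gamma),\qquad\gamma\in\mu_h.\tag{6}$$

**Theorem B.** For $n=1$ and $R=R_d^0$, this description also holds for $N=2$, and it has a single term. A generic rational map is conjugate to a member of $R^0_d$. Every component of the dynatomic hypersurface over the space of all degree $d$ maps dominates that space. So the irreducible variety $X_R(N,1)$ has dense image in $M_d(N)$. ∎

**Theorem A.** We first check that a generic $f\in R$ has automorphism group exactly $\mu_n$. Write $f=u\psi$ with $\psi$ generic and $u$ an indeterminate. The only scalings that commute with $f$ are those in $\mu_n$.

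For $R^+_d$ and $R^0_d$, Lemma 2 shows that $0$ is the only fixed point whose multiplier has no pole at $u=0$. So every automorphism fixes $0$. The multiplier there is neither zero nor a root of unity, so an automorphism is determined by its derivative at $0$. The group is therefore abelian, and hence consists of scalings.

For $R_d^-$, the multiplier of the cycle $\{0,\infty\}$ does not depend on $u$. Every other point of period $2$ has type $(1,-1)$ or $(2,1)$. By Theorem C, it is Galois conjugate over $k(R)$ to a point given by Lemma 2, whose multiplier does depend on $u$. (For $n=2$ and type $(2,1)$, use two different orbits of poles, which exist since $d\ge5$.) So automorphisms preserve $\{0,\infty\}$.

An automorphism $c/z$ would give $u^2\psi(z)\psi(c/z)=c$. The zeros and poles of $\psi$ confine $c$ to a finite set independent of $u$, so this is impossible.

It follows that two generic points of the varieties (6) have the same image in moduli space only if they are conjugate under the normalizer of $\mu_n$. That group consists of the maps $cz^{\pm1}$. Scalings preserve each component. Conjugation by $1/z$ replaces $\gamma$ by $\gamma^{-1}$; it preserves $R_d^\pm$, and it exchanges $R_d^0$ with its conjugate family.

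Hence $R_d^0$ contributes $h$ components, with one more when $(d,n,N)=(3,3,3)$. The empty case in Theorem C has $N=2$ and does not arise. Each of $R_d^\pm$ contributes one component for each orbit of inversion on $\mu_h$, that is, $\lfloor h/2\rfloor+1$ components.

For $n\ge3$, only one of these three families occurs in a given degree. For $n=2$ and $d$ odd, both $R^+_d$ and $R_d^-$ occur, and $\lfloor h/2\rfloor+1=h$. This gives the table, and also the count $h$ over $R_3^+$ stated in §1. ∎
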